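# Residues of wedge Dirac operators with arbitrary indicial roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bera and Walpuski identified the Gelfand–Robbin quotient of a Dirac operator twisted by a ramified Euclidean line bundle with a space of residues along the branching locus. This article extends their theorem, and the accompanying regularity theorem, to Dirac operators with a wedge singularity along a closed manifold. No condition is imposed on the indicial roots. They may vary, and they may touch or cross the critical values, where the residues cease to form a vector bundle. Local systems of any rank and monodromy, connections with variable holonomy, and metrics with variable cone angle are special cases.

## 1 Introduction

Consider a Dirac bundle over a closed Riemannian manifold $X$, and a closed submanifold $Z\subset X$ of codimension two.

**Definition 1.1.** A **ramified Euclidean local system** is a Euclidean vector bundle $\mathfrak l$ over $X\setminus Z$ with a flat orthogonal connection.

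In polar coordinates around $Z$, the Dirac operator twisted by $\mathfrak l$ is unitarily equivalent to
$$D=J(\partial_r+r^{-1}B)+D_Z+\mathrm{Err}.\tag{1.2}$$
Here $B=(B_y)_{y\in Z}$ is a family of self-adjoint elliptic operators on the circles linking $Z$. The subject of this article is the class of all operators of this shape, with any closed manifold as the link. These are the **wedge Dirac operators** of Hypothesis 2.1. An eigenvalue $t$ of $B_y$ gives a formal solution $r^{-t}$, and $-t$ is called an indicial root. The eigenvalues with $|t|<\frac12$ are responsible for the **Gelfand–Robbin quotient**
$$\check{\mathbf H}:=\operatorname{dom}(D_{\max})/\operatorname{dom}(D_{\min}),$$
which governs the closed extensions of $D$.

For $\operatorname{rk}\mathfrak l=1$, Bera and Walpuski realise $\check{\mathbf H}$ as a space of sections over $Z$ [BW25, §3.6] and deduce a regularity theorem [BW25, §4.2]. Their work underlies the deformation theory of $\mathbf Z/2\mathbf Z$ harmonic spinors in [HPW26], and they propose extending it to local systems of higher rank. Rank one is special because $0$ is then the only eigenvalue of $B_y$ in $[-\frac12,\frac12]$. In higher rank other eigenvalues occur, including $\pm\frac12$ as soon as the monodromy fixes a non-zero vector. If the holonomy or the cone angle varies along $Z$, then eigenvalues can enter and leave the interval.

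The contents are as follows. Sections 2 and 3 reduce $D$ to a model and analyse the model. Section 4 proves the main result, **Theorem 4.7**: for every wedge Dirac operator, the residue $\lim_{r\downarrow0}r^B\phi(r)$ defines an isomorphism of symplectic Hilbert spaces
$$\operatorname{res}\colon(\check{\mathbf H},G)\cong(\check H,\Omega).$$
The space $\check H$ is given by two explicit conditions involving only $J$, $B$ and $D_Z$. The more singular part of the residue must lie in a Besov-type space of order $B-\frac12$. The remaining part, corrected by a fractional Dirac operator, must lie in the dual of such a space.

Section 5 proves elliptic regularity of every order in the same generality (**Theorem 5.1**). Section 6 specialises to local systems (**Theorem 6.1**). There
$$\Big(\tfrac{\Gamma(1/2-B)}{\Gamma(1/2+B)}\Big)^{1/2}\Big(\tfrac{\langle D_Z\rangle}2\Big)^{B}\circ\operatorname{res}\colon\ \check{\mathbf H}\ \cong\ \mathbf 1_{(-\infty,0)}(A)H^{1/2}\oplus\mathbf 1_{[0,\infty)}(A)H^{-1/2}$$
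with $A=-JD_Z$. In rank one this is the theorem of Bera and Walpuski.

Besides [BW25], the closest earlier work is that of Krainer and Mendoza [KM16]. They treat first order elliptic wedge operators, not necessarily of Dirac type, whose indicial roots may vary but avoid the critical lines. In the present notation this means $\pm\frac12\notin\operatorname{spec}B_y$. They construct a continuous trace map from the maximal domain into a Sobolev space of variable order, and develop a Fredholm theory on a subspace of that domain generalising $H^1$. For Dirac operators, Theorem 4.7 removes their spectral hypothesis and determines the exact image of the whole maximal domain. Both points appear to be new.

The case of an ordinary boundary is treated in [BB12], isolated cones in [BS88], and edge operators with constant indicial roots in [Maz91, MV14]. Essential self-adjointness and distinguished domains under Witt conditions are studied in [AGR16, AGR23, HLV18], and magnetic links in [PSS18]. Work in progress of Ammann and Große on flat Hermitian line bundles is mentioned in [BW25]. I have not seen it, and it may overlap with Section 6.

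Several ideas are borrowed. The reduction to a model and the use of conormal Sobolev spaces follow [BW25]. The trace map and the variable order have precedents in [KM16]. Lemma 3.9 is an instance of the self-adjointness of weakly anti-commuting sums; cf. [LM19]. Definition 3.10 adapts the Stinga–Torrea formula [ST10] for the Caffarelli–Silvestre extension [CS07] to an exponent which does not commute with the operator. Correcting one trace by a Dirichlet-to-Neumann operator applied to the other is the device of Višik and Grubb [Gru68].

**Conventions.** Fix $\chi\in C^\infty(\mathbf R,[0,1])$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. Set $\eta_\varepsilon:=1-\chi(r/\varepsilon)$ and $\langle x\rangle:=(1+x^2)^{1/2}$. For a Hilbert space $E$, abbreviate $L^2E:=L^2((0,\infty),dr;E)$. Unlabelled norms are $L^2$ norms. The constants in $\lesssim$ and $\asymp$ may depend on the fixed operators, cut-off functions and Sobolev indices. Real spaces are complexified when $i$ appears.

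## 2 Wedge Dirac operators

### 2.1 The hypothesis and examples

Let $\hat X$ be a compact manifold whose boundary $F$ is the total space of a fibre bundle $\pi\colon F\to Z$. Fix a collar $[0,1)\times F$ with coordinate $r$, a smooth positive density on $\hat X$, and a Euclidean vector bundle $S$ with connection $\nabla$. All of these are to be of product form on the collar.

A differential operator on $F$ is **vertical** if it commutes with $\pi^*C^\infty(Z)$. An **edge operator** is a linear combination, with coefficients in $\Gamma([0,1)\times F,\operatorname{End}S)$, of $1$, $r\partial_r$, $\nabla_W$ and $r\nabla_V$. Here $V,W$ are vector fields on $F$ and $W$ is tangent to the fibres.

**Hypothesis 2.1.** $D$ is a formally self-adjoint elliptic first order operator on $S$ over the interior of $\hat X$. On the collar,
$$D=\mathring D+\mathrm{Err}\quad\text{with}\quad\mathring D=J(\partial_r+r^{-1}B)+D_Z,$$
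where $\mathrm{Err}$ is an edge operator and:

1. $J$ is an orthogonal complex structure on $S|_F$. Both $B$ and $D_Z$ are formally self-adjoint first order operators on $F$ which anti-commute with $J$.
2. $B$ is vertical and elliptic along the fibres, and $[B,D_Z]$ is vertical of order at most one.
3. $[D_Z,\zeta]^2=-|d\zeta|^2$ for every $\zeta\in C^\infty(Z)$, with respect to some Riemannian metric on $Z$.

This is assumed throughout. The joint symbol of $B$ and $D_Z$ is injective. Hence, for every vertical operator $Y$ of order at most one,
$$\|Yv\|\lesssim\|Bv\|+\|v\|\quad\text{and}\quad\|v\|_{H^1(F)}\lesssim\|Bv\|+\|D_Zv\|+\|v\|.\tag{2.2}$$

In the examples, sections are multiplied by the square root of the ratio of the Riemannian density to the chosen one. Clifford multiplication is denoted by $\gamma$.

**Example 2.3 (local systems).** In the situation of Definition 1.1, let $\hat X$ be the blow-up of $X$ along $Z$. Skew torsion only changes $D$ by an endomorphism, so it can be absorbed in $\mathrm{Err}$. The computation in [BW25, §3.2] is local and unaffected by a flat twist. It gives (1.2) with
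$$J=\gamma(\partial_r),\qquad B=-I\nabla_{\partial_\alpha}-\tfrac12,\qquad[B,D_Z]=0.$$
Here $\alpha$ is the angle, $I=\gamma(\mathrm{vol}_{NZ})$, and $D_Z$ is the horizontal Dirac operator. No coorientation is needed, since $I$ and $\partial_\alpha$ change sign together.

**Example 2.4 (variable holonomy).** Suppose that $NZ$ is trivial. Twist a complex Dirac bundle by a Hermitian line bundle with connection $d+i\theta(y)\,d\alpha$ near $Z$, where $\theta\in C^\infty(Z)$. This adds $-i\theta I$ to $B$, and $\operatorname{spec}B_y=\mathbf Z+\frac12\pm\theta(y)$. Eigenvalues cross $\pm\frac12$ wherever $\theta$ crosses an integer.

**Example 2.5 (wedge metrics).** The spin Dirac operator of $dr^2+r^2g_{F/Z}+\pi^*g_Z$ satisfies Hypothesis 2.1, with $JB$ the vertical and $D_Z$ the horizontal Dirac operator; see [BC89, AGR16]. For $dr^2+a(y)^2r^2d\alpha^2+g_Z$ and the bounding spin structure, $\operatorname{spec}B_y=(\mathbf Z+\frac12)/a(y)$. The residues then live on the open set where the cone angle exceeds $2\pi$.

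### 2.2 Reduction to the model operator

Let $D_{\min}$ be the closure of $D$ on compactly supported smooth sections. Set $D_{\max}:=D_{\min}^*$, with graph norm $\|\cdot\|_D$. The **Green's form** on $\check{\mathbf H}$ is
$$G([\phi],[\psi]):=\langle D\phi,\psi\rangle-\langle\phi,D\psi\rangle.$$
Two facts hold for every closed, densely defined symmetric operator [BW25, §§2.2–2.3]. First, $x\mapsto G(x,\cdot)$ is an isometry of $\check{\mathbf H}$ onto its dual. Second, the closed operators between $D_{\min}$ and $D_{\max}$ are the restrictions $D_R$ defined by closed subspaces $R\subset\check{\mathbf H}$, and $D_R$ is self-adjoint precisely if $R$ is Lagrangian.

The **conormal Sobolev space** $H^k_b$ consists of the sections whose derivatives up to order $k$, along vector fields on $\hat X$ tangent to $F$, are in $L^2$. On the collar it suffices to use $r\partial_r$ and $\nabla_V$ with $V$ **projectable**, that is, $\pi$-related to a vector field on $Z$.

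**Proposition 2.6.**

1. *Let $\phi\in H_b^k$ be supported in $r\le\frac34$. Then $D\phi\in H^k_b$ if and only if $\mathring D\phi\in H_b^k$. In that case, for every edge operator $E$,*
$$\|E\phi\|_{H_b^k}\lesssim\|D\phi\|_{H^k_b}+\|\phi\|_{H_b^k}\asymp\|\mathring D\phi\|_{H_b^k}+\|\phi\|_{H^k_b}.$$
2. *For $\phi,\psi\in\operatorname{dom}(D_{\max})$,*
$$G([\phi],[\psi])=\lim_{\varepsilon\downarrow0}\int_0^1\eta_\varepsilon'(r)\langle\phi(r),J\psi(r)\rangle\,dr.\tag{2.7}$$
3. *If $\phi\in\operatorname{dom}(D_{\max})$ and $r^{-1}\phi\in L^2$ on the collar, then $\phi\in\operatorname{dom}(D_{\min})$.*

One identity is needed for the proof.

**Lemma 2.8.** *If $\psi\in H^1$ has compact support in $(0,1)\times F$, then*
$$\|\mathring D\psi\|^2=\big(\|\partial_r\psi\|^2-\tfrac14\|r^{-1}\psi\|^2\big)+\|r^{-1}(B+\tfrac12)\psi\|^2+\|D_Z\psi\|^2+\langle r^{-1}J[B,D_Z]\psi,\psi\rangle.$$
*The first term is non-negative.*

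*Proof.* The operator $A:=-JD_Z$ is symmetric, $-J\mathring D=\partial_r+r^{-1}B+A$, and $AB+BA=J[B,D_Z]$. Expand the square, using $\langle\partial_r\psi,A\psi\rangle=0$ and $2\langle\partial_r\psi,r^{-1}B\psi\rangle=\langle r^{-2}B\psi,\psi\rangle$. The last assertion is Hardy's inequality. ∎

*Proof of Proposition 2.6.* Suppose first that $\phi$ has compact support. Lemma 2.8, applied to $r\phi$, and (2.2) give $\|E\phi\|\lesssim\|r\mathring D\phi\|+\|\phi\|$. In particular, $\mathring D$ is elliptic. The same estimate holds for $D$: near $r=0$ the term $r\,\mathrm{Err}\,\phi$ can be absorbed, and elsewhere $D$ is elliptic. Since $|r\eta_\varepsilon'|\lesssim1$, applying these estimates to $\eta_\varepsilon\phi$ removes the assumption of compact support.

Both $rD$ and $r\mathring D$ are edge operators. So is the commutator of an edge operator with $r\partial_r$, or with $\nabla_V$ for projectable $V$. By induction, both estimates hold in $H^k_b$. Taking $E=\mathrm{Err}$ proves (1).

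Integration by parts gives $G([\phi],[\psi])=\lim\langle\phi,[D,\eta_\varepsilon]\psi\rangle$. The endomorphism $[\mathrm{Err},\eta_\varepsilon]$ is uniformly bounded and supported in $r\le\varepsilon$, which proves (2). In (3), $\eta_\varepsilon\phi\to\phi$ in the graph norm. ∎

### 2.3 Functional calculus

Symmetric first order operators on a closed manifold are essentially self-adjoint. Thus $B$ and $D_Z$ are self-adjoint operators on $\mathcal H:=L^2\Gamma(F,S)$. For $j\in\mathbf Z$, let $\mathcal H^j$ be the Hilbert space with norm $\|\langle D_Z\rangle^jv\|$. Let $\mathcal K$ be the Fréchet algebra of smooth families of smoothing operators on the fibres of $\pi$.

**Proposition 2.9.**

1. *The maps sending $m$ to $m(B)$, to $[D_Z,m(B)]$, and to $[\nabla_V,m(B)]$ for projectable $V$, are continuous from $C_c^\infty(\mathbf R)$ to $\mathcal K$.*
2. *$\mathcal K$ maps continuously to $\mathcal L(\mathcal H^j,H^j(F))$ for $j\ge0$, and to $\mathcal L(\mathcal H^j)$ for $j\in\mathbf Z$.*
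3. *For $K\in\mathcal K$ and $j,N\in\mathbf Z$, the operator $\langle rD_Z\rangle^NK\langle rD_Z\rangle^{-N}$ is bounded on $\mathcal H^j$, uniformly in $r\in(0,1]$.*

*Proof.* Trivialise $\pi$ and $S$ over a chart $(y^a)$ of $Z$. Then $D_Z=\sum\sigma^a\partial_a+L$ with $\sigma^a=[D_Z,y^a]$ and $L$ vertical.

For bounded non-real $z$, the resolvent $(B_y-z)^{-1}$ and its $y$-derivatives are bounded on each Sobolev space of the fibre by powers of $|\operatorname{Im}z|^{-1}$. Apply the Helffer–Sjöstrand formula to $(t+i)^Nm(t)$ and multiply by $(B+i)^{-N}$, with $N$ arbitrary. This proves the assertion about $m(B)$, and hence the one about $[\nabla_V,m(B)]$. Since $B$ and $[B,D_Z]$ are vertical, $\sigma^a$ commutes with $B$. Therefore
$$[D_Z,m(B)]=\sum\sigma^a\,\partial_a\big(m(B_y)\big)+[L,m(B)].$$
This proves (1).

By Hypothesis 2.1(3), $D_Z^2=-\sum g^{ab}(y)\partial_a\partial_b+\sum L^a\partial_a+L'$ with $L^a,L'$ vertical. Let $K\in\mathcal K$ be supported over the chart, and let $\Delta$ be a Laplacian on the fibre. Then
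$$\Big(\Delta-\sum g^{ab}\partial_a\partial_b\Big)Kv=KD_Z^2v+\sum\partial_a(K^av)+K'v$$
with $K^a,K'\in\mathcal K$. Suppose that $\mathcal K\mathcal H^{j-2}\subset H^{j-2}(F)$ and $v\in\mathcal H^j$. By elliptic regularity, $\mathcal Kv\subset H^l(F)$ implies $\mathcal Kv\subset H^{l+1}(F)$ for $0\le l<j$. This proves $\mathcal K\mathcal H^j\subset H^j(F)$ for even $j\ge0$. The closed graph theorem, interpolation and duality give (2).

Set $P_l:=\mathbf 1_{[2^l,2^{l+1})}(\langle D_Z\rangle)$. By (2), $\|P_lKP_{l'}\|$ decays faster than every power of $2^{-|l-l'|}$. Schur's test gives (3). ∎

**Definition 2.10.** The space $\mathcal T$ of **test residues** consists of the $s\in\Gamma(F,S)$ with $s=m(B)s$ for some $m\in C_c^\infty((-\frac12,\frac12))$. Replacing the interval by $(-\frac14,\frac12)$ defines $\mathcal T_+\subset\mathcal T$.

Observe that $J\mathcal T=\mathcal T$. By Proposition 2.9, for every $s\in\mathcal T$ there is a $\nu>0$ such that, for every $j$,
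$$\|r^{\pm B}s\|_{H^j(F)}=O(r^{-1/2+\nu})\quad\text{as }r\downarrow0.\tag{2.11}$$

### 2.4 Large eigenvalues

**Proposition 2.12.** *Let $\ell\in C^\infty(\mathbf R)$ be even, with $1-\ell$ compactly supported and $\operatorname{supp}\ell\cap[-2,2]=\varnothing$. Let $\phi$ be supported in $r\le\frac34$, with $\phi,\mathring D\phi\in L^2H^k(F)$. For every vertical $Y$ of order at most one,*
$$\|r^{-1}Y\ell(B)\phi\|_{L^2H^k(F)}+\|\ell(B)\phi\|_{L^2H^{k+1}(F)}\lesssim\|\mathring D\phi\|_{L^2H^k(F)}+\|\phi\|_{L^2H^k(F)}.$$

*Proof.* Set $\phi_\ell:=\ell(B)\phi$. As $\ell$ is even, $[\mathring D,\ell(B)]=[D_Z,\ell(B)]\in\mathcal K$. Hence the right-hand side controls $\phi_\ell$ and $\mathring D\phi_\ell$ in $L^2H^k(F)$.

Let $k=0$. For $|t|\ge2$ one has $|t+\frac12|\ge\frac34|t|$. Lemma 2.8 and (2.2) therefore give
$$\tfrac12\|r^{-1}B\psi\|^2+\|D_Z\psi\|^2\le\|\mathring D\psi\|^2+C\|\psi\|^2$$
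for $\psi=\eta_\delta\min(r/\varepsilon,1)\phi_\ell$. Letting $\delta\downarrow0$ gives the same for $\psi=\min(r/\varepsilon,1)\phi_\ell$. For this $\psi$,
$$\|\mathring D\psi\|\le\|\mathring D\phi_\ell\|+\|r^{-1}\psi\|\le\|\mathring D\phi_\ell\|+\tfrac12\|r^{-1}B\psi\|.$$
Since $\frac12<\frac1{\sqrt2}$, the last term can be absorbed. Let $\varepsilon\downarrow0$ and use (2.2).

Assume the assertion for $k-1$ and every $\ell$. Let $V$ be projectable. Then $[\nabla_V,J\mathring D]$ is $r^{-1}$ times a vertical first order operator plus a first order operator on $F$. By induction, $\nabla_V\phi_\ell$ satisfies the hypotheses for $k-1$. Choose $\tilde\ell$ as in the statement with $\tilde\ell\ell=\ell$. Then
$$\nabla_V\phi_\ell=\tilde\ell(B)\nabla_V\phi_\ell+[\nabla_V,\tilde\ell(B)]\phi_\ell.$$
The commutator is in $\mathcal K$, so both summands satisfy the estimate for $k-1$. As $[\nabla_V,Y]$ is vertical of order at most one, the estimate for $k$ follows. ∎

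## 3 The Gelfand–Robbin quotient, I: the doubled model

### 3.1 Doubling

Choose the following functions:

- $h\in C_c^\infty((-\frac14,4),[0,1])$ with $h(t)+h(-t)=1$ for $|t|\le3$;
- $\tilde h\in C_c^\infty((-\frac14,5))$ with $\tilde hh=h$;
- $\beta\in C_c^\infty(\mathbf R,[-\frac13,6])$ with $\beta(t)=t$ on $[-\frac14,5]$.

Call $u\in\mathcal H^j$ **localised** if $u=m(B)u$ for some $m\in C_c^\infty((-\frac14,5))$. On localised elements, $B$ agrees with the bounded operator $b:=\beta(B)$.

**Definition 3.1.** Set $T_\pm:=\partial_r\pm r^{-1}b$. The **doubled model operator** is
$$\mathbf D(f,g):=(D_Zf-T_-g,\ T_+f-D_Zg).$$

Three estimates will be used repeatedly. First, Proposition 2.9, applied to $t\mapsto x^{\beta(t)}-1$, gives
$$\|x^b\|_{\mathcal L(\mathcal H^j)}+\|[D_Z,x^b]\|_{\mathcal L(\mathcal H^j)}\lesssim x^{-3/8}+x^7\qquad(x>0).\tag{3.2}$$
Second, with $M_r:=e^{-r^2D_Z^2/2}$, for every $N$,
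$$\|[b,M_r]v\|_{\mathcal H^j}\lesssim r\,\|\langle rD_Z\rangle^{-N}v\|_{\mathcal H^j}\qquad(0<r\le1).\tag{3.3}$$
Indeed, with $K=[D_Z,b]$, Duhamel's formula reads
$$[b,M_r]=\frac r2\int_0^1M_{r\sqrt\theta}\,(rD_ZK+KrD_Z)\,M_{r\sqrt{1-\theta}}\,d\theta.$$
One of the two heat operators absorbs any power of $\langle rD_Z\rangle$, and Proposition 2.9(3) moves such powers past $K$. Third, for an operator-valued function $p$, Minkowski's inequality gives
$$\Big\|\int_0^\infty p(r/\tau)v(\tau)\frac{d\tau}\tau\Big\|_{L^2\mathcal H^j}\le\int_0^\infty\|p(x)\|_{\mathcal L(\mathcal H^j)}\frac{dx}{\sqrt x}\cdot\|v\|_{L^2\mathcal H^j}.\tag{3.4}$$

**Proposition 3.5.**

1. *Let $\phi,D\phi\in H^k_b$. Set $f:=h(B)\chi\phi$, $g:=-h(B)J\chi\phi$, and $\ell(t):=1-h(t)-h(-t)$. Then $\chi\phi=f+Jg+\ell(B)\chi\phi$, and the **double** $\Phi:=(f,g)$ of $\phi$ satisfies*
$$\|\Phi\|_{L^2\mathcal H^k}+\|\mathbf D\Phi\|_{L^2\mathcal H^k}\lesssim\|\phi\|_{H_b^k}+\|D\phi\|_{H^k_b}.$$
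2. *If $\Phi=(f,g)$ is any pair with $\Phi,\mathbf D\Phi\in L^2\mathcal H$, then $\psi:=\chi\cdot(\tilde h(B)f+J\tilde h(B)g)$ satisfies $\|\psi\|_D\lesssim\|\Phi\|+\|\mathbf D\Phi\|$.*

*Proof.* Let $\mathbf D_B$ be $\mathbf D$ with $B$ in place of $b$. The anti-commutation relations give $\mathbf D_B(\phi,-J\phi)=(\mathring D\phi,-J\mathring D\phi)$. They also show that $(f,g)\mapsto f+Jg$ intertwines $\mathbf D_B$ and $\mathring D$. The operators $h(B)$ and $\tilde h(B)$ commute with $\mathbf D$ and $\mathbf D_B$ modulo $\mathcal K$, and $\mathbf D=\mathbf D_B$ on their images. Now use Propositions 2.6 and 2.9. ∎

### 3.2 Leading order terms

**Definition 3.6.** For $k\in\mathbf N_0$ and $u\in\mathcal H^{-1}$, set
$$\|u\|_{(k)}^2:=\int_0^1\big\|\langle D_Z\rangle^k\langle rD_Z\rangle^{-k-1}r^{-b}u\big\|^2\,dr\in[0,\infty].$$

This dominates the norm of $r^{-b}u$ in $L^2((0,1);\mathcal H^{-1})$, and hence a multiple of $\|u\|_{\mathcal H^{-1}}$. It plays the role of a Sobolev norm of order $k-\frac12+B$, with a weight which blows up at the eigenvalue $\frac12$. For instance, if $Z$ is a point and $D_Z=0$, then $\|u\|_{(k)}^2=\langle(1-2B)^{-1}u,u\rangle$ on $\mathcal T_+$.

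**Proposition 3.7.** *Let $k\in\mathbf N_0$.*

1. *If $f\in L^2\mathcal H^k$ and $T_+f\in L^2\mathcal H^{k-1}$, then $\mathfrak u(f):=\lim_{r\downarrow0}r^bf(r)$ exists in $\mathcal H^{k-1}$, and*
$$\|r^{-1}(f-r^{-b}\mathfrak u(f))\|_{L^2\mathcal H^{k-1}}+\|\mathfrak u(f)\|_{(k)}\lesssim\|f\|_{L^2\mathcal H^k}+\|T_+f\|_{L^2\mathcal H^{k-1}}.$$
2. *If $\|u\|_{(k)}<\infty$, then $u=\mathfrak u(f)$ for some $f$ with $\|f\|_{L^2\mathcal H^k}+\|T_+f\|_{L^2\mathcal H^{k-1}}\lesssim\|u\|_{(k)}$.*

*Proof.* By (3.2), $\partial_r(r^bf)=r^bT_+f$ is integrable near $0$. So the limit exists, and
$$r^{-1}(f-r^{-b}\mathfrak u(f))=\int_0^r(\tau/r)^{b+1}\,T_+f(\tau)\frac{d\tau}\tau.$$
This is estimated by (3.2) and (3.4). For $r\le1$,
$$\|\langle D_Z\rangle^k\langle rD_Z\rangle^{-k-1}v\|\le\min\big(\|v\|_{\mathcal H^k},\,r^{-1}\|v\|_{\mathcal H^{k-1}}\big).$$
Apply the first bound to $f$ and the second to $f-r^{-b}\mathfrak u(f)$. This proves (1).

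For (2), set $f:=\chi M_rr^{-b}u$. Then
$$T_+f=\big(\chi'M_r-\chi rD_Z^2M_r+\chi r^{-1}[b,M_r]\big)r^{-b}u,$$
and the estimate follows from (3.3). Moreover,
$$\|r^b(M_r-1)r^{-b}u\|_{\mathcal H^{-3}}\lesssim r^{2-3/8}\|r^{-b}u\|_{\mathcal H^{-1}}.$$
The last factor is square integrable, so this tends to zero along a sequence $r\downarrow0$. Hence $\mathfrak u(f)=u$. ∎

### 3.3 Vanishing leading order term

Equip the following spaces with their natural Hilbert norms:
$$\mathcal V:=H_0^1((0,\infty);\mathcal H)\cap L^2\mathcal H^1,\qquad\mathcal W:=\{g\in L^2\mathcal H^1:T_-g\in L^2\mathcal H\}.$$
By Hardy's inequality, $\|r^{-1}f\|\lesssim\|f\|_{\mathcal V}$. If $(f,g)$ and $\mathbf D(f,g)$ are in $L^2\mathcal H^k$, then $T_+f\in L^2\mathcal H^{k-1}$, so $\mathfrak u(f)$ is defined.

**Proposition 3.8.** *Let $k\in\mathbf N_0$. If $\Phi=(f,g)$ and $\mathbf D\Phi$ are in $L^2\mathcal H^k$ and $\mathfrak u(f)=0$, then $\Phi\in(\mathcal V\oplus\mathcal W)\cap L^2\mathcal H^{k+1}$ and*
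$$\|\Phi\|_{\mathcal V\oplus\mathcal W}+\|\Phi\|_{L^2\mathcal H^{k+1}}\lesssim\|\Phi\|_{L^2\mathcal H^k}+\|\mathbf D\Phi\|_{L^2\mathcal H^k}.$$

This is obtained by duality from the next lemma. The lemma needs the lower bound on $b$, but is insensitive to the eigenvalue $\frac12$.

**Lemma 3.9.** *$\mathbf D$ is self-adjoint on $\mathcal V\oplus\mathcal W$, and its graph norm is equivalent to the norm of this space.*

*Proof.* For $f\in H^1_0((0,\infty);\mathcal H)$, the computation in Lemma 2.8 gives
$$\|T_+f\|\ge\|r^{-1}(b+\tfrac12)f\|\ge\tfrac16\|r^{-1}f\|.$$
Hence $\|\partial_rf\|\lesssim\|T_+f\|$, and $T_+$ is closed on $H_0^1$. Its adjoint is $-T_-$ with the maximal domain. Therefore $\mathbf T(f,g):=(-T_-g,T_+f)$ is self-adjoint on the sum of these domains.

For $\delta>0$, the operator $D_\delta:=D_Z(1+\delta^2D_Z^2)^{-1}$ is bounded. Its commutator
$$[b,D_\delta]=\tfrac12\sum_\pm(1\pm i\delta D_Z)^{-1}[b,D_Z](1\pm i\delta D_Z)^{-1}$$
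is bounded on each $\mathcal H^j$, uniformly in $\delta$. The operator $\mathbf D_\delta:=\mathbf T+\operatorname{diag}(D_\delta,-D_\delta)$ is self-adjoint on $\operatorname{dom}(\mathbf T)$. Since $D_\delta$ preserves $H_0^1$,
$$\|\mathbf D_\delta\Phi\|^2=\|\mathbf T\Phi\|^2+\|D_\delta\Phi\|^2+2\operatorname{Re}\langle[b,D_\delta]r^{-1}f,g\rangle.$$
The last term is $O(\|\mathbf T\Phi\|\|\Phi\|)$. Thus, uniformly in $\delta$,
$$\|\mathbf T\Phi\|+\|D_\delta\Phi\|\lesssim\|\mathbf D_\delta\Phi\|+\|\Phi\|.$$
Letting $\delta\downarrow0$ proves the equivalence of norms.

Given $\Psi\in L^2\mathcal H$, apply the uniform estimate to $\Phi_\delta:=(\mathbf D_\delta\pm i)^{-1}\Psi$. A weak limit $\Phi$ of $\Phi_\delta$ lies in $\operatorname{dom}(\mathbf T)\cap L^2\mathcal H^1=\mathcal V\oplus\mathcal W$ and solves $(\mathbf D\pm i)\Phi=\Psi$. Since $\mathbf D$ is symmetric on this domain, it is self-adjoint. ∎

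*Proof of Proposition 3.8.* Consider first any $\Psi=(f_1,g_1)\in L^2\mathcal H$ such that
$$r^{-1}f_1\in L^2\mathcal H^{-1}\quad\text{and}\quad\mathbf D\Psi=\Xi+(r^{-1}\xi,0)\quad\text{with }\Xi\in L^2\mathcal H^{-1},\ \xi\in L^2\mathcal H.$$
For every $\Phi'=(f',g')\in\mathcal V\oplus\mathcal W$,
$$\langle\Psi,\mathbf D\Phi'\rangle=\langle\Xi,\Phi'\rangle+\langle\xi,r^{-1}f'\rangle.\tag{$*$}$$
Indeed, this holds for $\eta_\varepsilon\Phi'$ by approximation. The error caused by $\eta_\varepsilon'$ is bounded by a constant times
$$\int_0^\varepsilon\|r^{-1}f_1\|_{\mathcal H^{-1}}\|g'\|_{\mathcal H^1}+\|g_1\|\,\|r^{-1}f'\|\,dr,$$
which tends to zero.

By Proposition 3.7, $r^{-1}f\in L^2\mathcal H^{k-1}$, with the required bound. So $(*)$ applies to $\Phi$ with $\xi=0$. Hence $\Phi$ is in the domain of the adjoint, which is $\mathcal V\oplus\mathcal W$ by Lemma 3.9. This settles $k=0$.

For $k\ge1$, set $P_\delta:=D_Z^kD_\delta$ and $\Psi:=P_\delta\Phi\in L^2\mathcal H$. Then $r^{-1}P_\delta f\in L^2\mathcal H^{-1}$. The operators $P_\delta\colon\mathcal H^k\to\mathcal H^{-1}$ and $[b,P_\delta]\colon\mathcal H^{j+k}\to\mathcal H^j$ are bounded uniformly in $\delta$. Therefore $(*)$ applies with
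$$\Xi=P_\delta\mathbf D\Phi+(0,[b,P_\delta]r^{-1}f)\quad\text{and}\quad\xi=[b,P_\delta]g.$$
Taking $\Phi'=(\mathbf D+i)^{-1}\Psi$ and using Lemma 3.9 gives
$$\|\Psi\|\lesssim\|\Xi\|_{L^2\mathcal H^{-1}}+\|\xi\|+\|\Psi\|_{L^2\mathcal H^{-1}}\lesssim\|\Phi\|_{L^2\mathcal H^k}+\|\mathbf D\Phi\|_{L^2\mathcal H^k}.$$
Let $\delta\downarrow0$. ∎

### 3.4 The extension map

**Definition 3.10.** Set
$$c(t):=\frac{2^{1/2-t}}{\Gamma(\frac12+t)}\quad\text{and}\quad p(x):=c(b)\,x^be^{-x^2/2}.$$
Let $\|u\|_{(0)}<\infty$, and write $u_\tau:=\tau^{-b}u$ and $x:=r/\tau$. The **extension** $\operatorname{ext}(u)=(f_u,g_u)$ is
$$f_u(r):=\int_0^1x\,p(x)M_\tau u_\tau\frac{d\tau}\tau,\qquad g_u(r):=-\int_0^1p(x)\,\tau D_ZM_\tau u_\tau\frac{d\tau}\tau.$$
For $v\in\mathcal T_+$, set
$$N(u,v):=\int_0^1\big\langle\tau^{-b}u,\ D_Ze^{-\tau^2D_Z^2/2}\,\tau^{-b}c(b)v\big\rangle\,d\tau.$$
Finally, set $\mathfrak w(g)(v):=\lim_{r\downarrow0}\langle g(r),r^{-b}v\rangle$ whenever the limit exists.

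The integral defining $N$ converges by (2.11). For fixed $r>0$, the Gaussian in $p$ makes the integrals defining $\operatorname{ext}(u)$, and their $r$-derivatives, converge in every $\mathcal H^j$.

**Proposition 3.11.** *If $\|u\|_{(0)}<\infty$, then:*

1. *$\|\operatorname{ext}(u)\|+\|\mathbf D\operatorname{ext}(u)\|\lesssim\|u\|_{(0)}$.*
2. *$\mathfrak u(f_u)=u$, and $\mathfrak w(g_u)(v)=-N(u,v)$ for every $v\in\mathcal T_+$.*

*Proof.* Differentiation gives
$$T_-\,p(x)=-\tau^{-1}xp(x)\quad\text{and}\quad T_+\,xp(x)=\tau^{-1}(1+2b-x^2)p(x).$$
The first identity implies
$$D_Zf_u-T_-g_u=\int_0^1x[D_Z,p(x)]M_\tau u_\tau\frac{d\tau}\tau.$$
Furthermore,
$$\partial_\tau\big(\tau^{-1}p(x)M_\tau u_\tau\big)=\Big(-\tau^{-2}(1+2b-x^2)p(x)M_\tau-p(x)D_Z^2M_\tau+\tau^{-2}p(x)[b,M_\tau]\Big)u_\tau.$$
Integrating over $\tau\in(0,1)$ and using the second identity yields
$$T_+f_u-D_Zg_u=-p(r)M_1u+\int_0^1\Big(p(x)\,\tau^{-1}[b,M_\tau]+[D_Z,p(x)]\,\tau D_ZM_\tau\Big)u_\tau\frac{d\tau}\tau.$$

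By the spectral theorem and (3.3), the functions $M_\tau u_\tau$, $\tau D_ZM_\tau u_\tau$ and $\tau^{-1}[b,M_\tau]u_\tau$ have norm $\lesssim\|u\|_{(0)}$ in $L^2((0,1);\mathcal H)$. Also $\|M_1u\|\lesssim\|u\|_{(0)}$. By (3.2), $p(x)$ and $[D_Z,p(x)]$ have norm $\lesssim(x^{-3/8}+x^7)e^{-x^2/2}$ on each $\mathcal H^j$. Thus (3.4) proves (1).

Next,
$$r^bf_u(r)=\int_r^\infty c(b)x^{2b}e^{-x^2/2}u\,dx+r^{b+1}\int_0^1p(x)\,\tau^{-2}(M_\tau-1)u_\tau\,d\tau.$$
The first term tends to $u$, because $\int_0^\infty x^{2t}e^{-x^2/2}dx=1/c(t)$. In the second term $x\ge r$, so it is $O(r^{5/8}r^{-3/8})$ in $\mathcal H^{-3}$. Finally,
$$\langle g_u(r),r^{-b}v\rangle=-\int_0^1e^{-x^2/2}\langle u_\tau,D_ZM_\tau\tau^{-b}c(b)v\rangle\,d\tau.$$
This tends to $-N(u,v)$ by dominated convergence. ∎

**Corollary 3.12.** *For $g\in\mathcal W$ and $v\in\mathcal T_+$, the limit $\mathfrak w(g)(v)$ exists and $|\mathfrak w(g)(v)|\lesssim\|g\|_{\mathcal W}\|v\|_{(0)}$.*

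*Proof.* The limit exists because $\langle T_-g,r^{-b}v\rangle$ is integrable near $0$. By (2.11) and (3.4), $f_v,g_v\in L^2\mathcal H^1$. Hence $T_+f_v\in L^2\mathcal H$, and Proposition 3.7 with $k=1$ shows that $r^{-1}\langle f_v-r^{-b}v,g\rangle$ is integrable. The function $\langle f_v(r),g(r)\rangle$ and its derivative are integrable, so its limit at $0$ exists and must be $\mathfrak w(g)(v)$. Therefore
$$-\mathfrak w(g)(v)=\langle T_+f_v-D_Zg_v,g\rangle+\langle g_v,D_Zg\rangle+\langle f_v,T_-g\rangle.$$
Apply Proposition 3.11(1). ∎

## 4 The Gelfand–Robbin quotient, II: the space of residues

### 4.1 The residue map

Let $\mathcal T^*$ be the algebraic dual of $\mathcal T$. Smooth functions of $B$ act on it by transposition. For $\rho\in\mathcal T^*$ and $s\in\mathcal T$, set $\Omega(\rho,s):=\langle\rho,Js\rangle$.

**Definition 4.1.** The **residue** of $\phi\in\operatorname{dom}(D_{\max})$ is the element of $\mathcal T^*$ given by
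$$\langle\operatorname{res}\phi,s\rangle:=\lim_{r\downarrow0}\langle\phi(r),r^Bs\rangle.$$

The limit exists: the $r$-derivative of the pairing is $-\langle J\mathring D\phi,r^Bs\rangle+\langle\phi,JD_Zr^Bs\rangle$, which is integrable near $0$ by (2.11). For $s\in\mathcal T$, the section $\iota s:=\chi r^{-B}s$ lies in $\operatorname{dom}(D_{\max})$ and has residue $s$. By (2.7),
$$G([\phi],[\iota s])=\Omega(\operatorname{res}\phi,s).\tag{4.2}$$
In particular, $\operatorname{res}$ descends to $\check{\mathbf H}$.

**Definition 4.3.** $\mathcal B^k$ is the space of localised $u\in\mathcal H^{-1}$ with $\|u\|_{(k)}<\infty$.

The next result shows that nothing in $\mathcal B^0$ is concentrated at eigenvalues $\ge\frac12$.

**Proposition 4.4.** *The restriction map $\mathcal B^0\to\mathcal T^*$ is injective.*

*Proof.* Suppose that $u\in\mathcal B^0$ annihilates $\mathcal T$. Then $\kappa(B)u=0$ for every $\kappa\in C_c^\infty((-\frac14,\frac12))$. Write $u=m(B)u$ with $m\in C_c^\infty((-\frac14,5))$. For $r\le\frac12$ it follows that
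$$u=m_r(B)r^{-b}u\quad\text{with}\quad m_r(t):=r^t\,m(t)\,\chi\big((\tfrac12-t)|\log r|\big).$$
On the support of $m_r$ one has $r^t\le er^{1/2}$, so $\|m_r\|_{C^j}\lesssim r^{1/2}|\log r|^j$. Let $v$ be a smooth section. The spectral theorem and Proposition 2.9 give
$$\|\langle rD_Z\rangle m_r(B)v\|\le\|m_r(B)v\|+r\|m_r(B)v\|_{\mathcal H^1}\lesssim r^{1/2}\|v\|_{\mathcal H^1}.$$
Consequently
$$r^{-1}|\langle u,v\rangle|^2\lesssim\|\langle rD_Z\rangle^{-1}r^{-b}u\|^2\,\|v\|_{\mathcal H^1}^2.$$
The right-hand side is integrable near $0$. Hence $\langle u,v\rangle=0$. ∎

From now on, regard $\mathcal B^k\subset\mathcal B^0\subset\mathcal T^*$. Let $m\in C_c^\infty((-\frac14,5))$ and $\phi\in\operatorname{dom}(D_{\max})$. Then $T_+m(B)\chi\phi=m(B)J(D_Z-\mathring D)\chi\phi\in L^2\mathcal H^{-1}$. Proposition 3.7 gives
$$m(B)\operatorname{res}\phi=\mathfrak u(m(B)\chi\phi)\in\mathcal B^0\quad\text{and}\quad\|m(B)\operatorname{res}\phi\|_{(0)}\lesssim\|\phi\|_D.\tag{4.5}$$

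**Definition 4.6.** For $\rho\in\mathcal T^*$ with $h(B)\rho\in\mathcal B^0$, and $v\in\mathcal T_+$, set
$$Q(\rho,v):=\Omega(\rho,h(B)v)+N(h(B)\rho,v).$$
The **space of residues** $\check H$ consists of those $\rho$ for which
$$\|\rho\|_{\check H}^2:=\|h(B)\rho\|_{(0)}^2+\sup_{v\in\mathcal T_+,\ \|v\|_{(0)}\le1}|Q(\rho,v)|^2<\infty.$$

### 4.2 The main theorem

**Theorem 4.7.** *Assume Hypothesis 2.1.*

1. *The residue map is an isomorphism of Hilbert spaces $\operatorname{res}\colon\check{\mathbf H}\to\check H$.*
2. *$\mathcal T$ is dense in $\check H$. The form $\Omega$ extends continuously from $\mathcal T$ to a symplectic form on $\check H$, and $\operatorname{res}^*\Omega=G$.*

*In particular, up to equivalence of norms, $\check H$ does not depend on $h$.*

The Hardy inequality for $T_-$ fails at the eigenvalue $\frac12$. The following lemma replaces it, by cutting off in $r$ and in the spectrum of $B$ at once.

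**Lemma 4.8.** *Let $g=\tilde h(B)g\in\mathcal W$ be supported in $r\le\frac34$. If $\mathfrak w(g)=0$, then $Jg\in\operatorname{dom}(D_{\min})$.*

*Proof.* Set $q:=T_-g$. Then
$$g(r)=-\int_r^1(r/\tau)^Bq(\tau)\,d\tau,\tag{$\dagger$}$$
and in particular $\|g(r)\|\le r^{-1/4}\|q\|$. For $n\ge2$, set $m_n(t):=\chi(n|t-\frac12|)$. Let $\vartheta_n(r)$ be $1$ for $r\le e^{-2n}$, $0$ for $r\ge e^{-n}$, and linear in $\log r$ in between. Set $g_n:=\vartheta_nm_n(B)g$.

*Step 1: $r^{-1}(g-g_n)\in L^2$.* It suffices to consider $(1-m_n(B))g$. Write $\tilde h\cdot(1-m_n)=\kappa_-+\kappa_+$, with $\kappa_\pm$ supported in $\pm(t-\frac12)\ge\frac1{2n}$. For $\kappa_+(B)g$, the claim follows from $(\dagger)$ and (3.4).

The derivative of $r^{-B}\kappa_-(B)g$ is integrable near $0$, so this function has a limit in $\mathcal H$. The limit vanishes because $\mathfrak w(g)=0$. Thus
$$\kappa_-(B)g(r)=\int_0^r(r/\tau)^B\kappa_-(B)q(\tau)\,d\tau,$$
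and (3.4) applies again.

*Step 2: $g_n$ is bounded in $\mathcal W$, uniformly in $n$.* If $e^{-2n}\le r\le\tau\le1$ and $|t-\frac12|\le\frac1n$, then $(r/\tau)^{2t}\le e^4r/\tau$. By $(\dagger)$ and Cauchy–Schwarz,
$$\|m_n(B)g(r)\|^2\le2e^4nr\,\|q\|^2\qquad(r\ge e^{-2n}).$$
Therefore
$$\|\vartheta_n'm_n(B)g\|^2\le2e^4\|q\|^2\int_{e^{-2n}}^{e^{-n}}\frac{dr}{nr}=2e^4\|q\|^2.$$
This bounds $T_-g_n$. By Proposition 2.9, $\|[D_Z,m_n(B)]\|\lesssim n^j$ for some fixed $j$. Hence
$$\|\vartheta_n[D_Z,m_n(B)]g\|\lesssim n^je^{-n/4}\|q\|.$$
This bounds $D_Zg_n$.

Since $g_n\to0$ in $L^2$, Step 2 and Proposition 2.6(1) show that $Jg_n\to0$ weakly in $\operatorname{dom}(D_{\max})$. By Step 1 and Proposition 2.6(3), $J(g-g_n)$ lies in $\operatorname{dom}(D_{\min})$, which is weakly closed. ∎

*Proof of Theorem 4.7.* Let $\phi\in\operatorname{dom}(D_{\max})$ have residue $\rho$ and double $(f,g)$. By (4.5) and Definition 4.1,
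$$\mathfrak u(f)=h(B)\rho\quad\text{and}\quad\mathfrak w(g)(v)=\Omega(\rho,h(B)v).$$

*Step 1: $\operatorname{res}$ is injective.* Suppose that $\rho=0$. Then $\mathfrak u(f)=0$ by Proposition 4.4, so $(f,g)\in\mathcal V\oplus\mathcal W$ by Proposition 3.8. Decompose
$$\phi=f+Jg+\ell(B)\chi\phi+(1-\chi)\phi.$$
The second summand is in $\operatorname{dom}(D_{\min})$ by Lemma 4.8. The others are in $\operatorname{dom}(D_{\min})$ by Proposition 2.6(3), together with Proposition 2.12 for the third.

*Step 2: $\operatorname{res}$ is bounded.* Set $u:=h(B)\rho$. By (4.5), $\|u\|_{(0)}\lesssim\|\phi\|_D$. By Proposition 3.11, the pair $(f,g)-\operatorname{ext}(u)$ satisfies the hypotheses of Proposition 3.8 with $k=0$. Hence $\|g-g_u\|_{\mathcal W}\lesssim\|\phi\|_D$. Moreover, $\mathfrak w(g-g_u)(v)=Q(\rho,v)$. Corollary 3.12 now gives $\|\rho\|_{\check H}\lesssim\|\phi\|_D$.

*Step 3: $\operatorname{res}$ has a bounded inverse.* Let $\rho\in\check H$ be arbitrary. Set
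$$u:=h(B)\rho\quad\text{and}\quad\psi:=\chi\cdot(\tilde h(B)f_u+J\tilde h(B)g_u).$$
By Propositions 3.5 and 3.11, $\|\psi\|_D\lesssim\|u\|_{(0)}$ and, for $s\in\mathcal T$,
$$\Omega(\operatorname{res}\psi,s)=\langle\rho,h(B)Js\rangle-N(u,\tilde h(B)s).$$
On $\mathcal T$ one has $(1-h(B))J=Jh(B)$. Therefore
$$\Omega(\rho-\operatorname{res}\psi,s)=Q(\rho,\tilde h(B)s).$$
Applying (4.5) to the representatives of $[\iota s]$ gives
$$|Q(\rho,\tilde h(B)s)|\le\|\rho\|_{\check H}\,\|\tilde h(B)s\|_{(0)}\lesssim\|\rho\|_{\check H}\,\|[\iota s]\|_{\check{\mathbf H}}.$$
The form $G$ identifies $\check{\mathbf H}$ with its dual. So there is an $x\in\check{\mathbf H}$ with $\|x\|\lesssim\|\rho\|_{\check H}$ and $G(x,[\iota s])=\Omega(\rho-\operatorname{res}\psi,s)$ for every $s\in\mathcal T$. By (4.2), $\rho=\operatorname{res}(x+[\psi])$. This proves (1).

By (4.2) and Step 1, the $G$-annihilator of $[\iota\mathcal T]$ vanishes. Hence $[\iota\mathcal T]$ is dense in $\check{\mathbf H}$. Together with (4.2), this proves (2). ∎

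## 5 Regularity theory

The adapted Sobolev space of [BW25] is $H_a^{k+1}:=\{\phi\in H_b^{k+1}:D\phi\in H_b^k\}$, with norm $\|\phi\|_{H_b^{k+1}}+\|D\phi\|_{H^k_b}$. Membership in it is decided by the more singular part of the residue alone.

**Theorem 5.1.** *Assume Hypothesis 2.1. For every $k\in\mathbf N_0$,*
$$H_a^{k+1}=\{\phi\in H_b^k:\ D\phi\in H_b^k\ \text{and}\ h(B)\operatorname{res}\phi\in\mathcal B^{k+1}\},$$
*and*
$$\|\phi\|_{H_a^{k+1}}\asymp\|D\phi\|_{H_b^k}+\|\phi\|_{H^k_b}+\|h(B)\operatorname{res}\phi\|_{(k+1)}.$$

*Proof.* Let $\phi,D\phi\in H_b^k$. Denote the double of $\phi$ by $\Phi=(f,g)$, and set $u:=\mathfrak u(f)=h(B)\operatorname{res}\phi$. By Proposition 3.5, $\Phi,\mathbf D\Phi\in L^2\mathcal H^k$. Each step below comes with the corresponding estimate.

If $\phi\in H_b^{k+1}$, then $f,g\in L^2\mathcal H^{k+1}$, and therefore $T_+f\in L^2\mathcal H^k$. Proposition 3.7(1) gives $u\in\mathcal B^{k+1}$.

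Conversely, let $u\in\mathcal B^{k+1}$. Proposition 3.7(2) provides $f_1\in L^2\mathcal H^{k+1}$ with $\mathfrak u(f_1)=u$ and $\mathbf D(f_1,0)\in L^2\mathcal H^k$. Proposition 3.8, applied to $\Phi-(f_1,0)$, gives $\Phi\in L^2\mathcal H^{k+1}$. Since $\Phi=\tilde h(B)\Phi$, Proposition 2.9(2) improves this to $\Phi\in L^2H^{k+1}(F)$. With Proposition 2.12, it follows that $\chi\phi\in L^2H^{k+1}(F)$.

By Proposition 2.6(1), $r\partial_r(\chi\phi)\in H_b^k$. Thus $\chi\phi\in H_b^{k+1}$. Interior elliptic regularity takes care of $(1-\chi)\phi$. ∎

The compactness criterion of [BW25, §3.7] extends as well.

**Proposition 5.2.** *Let $R\subset\check H$ be a closed subspace on which $\rho\mapsto h(B)\rho$ is compact with respect to $\|\cdot\|_{(0)}$. Then $\operatorname{dom}(D_R)\hookrightarrow L^2$ is compact. Hence $D_R$ has finite-dimensional kernel and closed image, and it has discrete spectrum if $R$ is Lagrangian.*

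*Proof.* If $g\in\mathcal W$, then $\|g(r)\|\lesssim r^{-3/8}\|g\|_{\mathcal W}$ for $r\le\frac12$. This follows from (3.2) and the formula $(\dagger)$ for $\chi g$, with $b$ in place of $B$. Moreover, $\mathcal V\subset\mathcal W$.

Apply this to the pair $(f,g)-\operatorname{ext}(u)$ from Step 2 of the proof of Theorem 4.7. With Propositions 2.12 and 3.11, this gives
$$\|\phi\|_{L^2(r<\delta)}\lesssim\delta^{1/8}\|\phi\|_D+\|h(B)\operatorname{res}\phi\|_{(0)}\qquad(\delta\le\tfrac12).$$
Rellich's theorem on the complement of $\{r<\delta\}$ and a diagonal argument finish the proof. ∎

## 6 Ramified Euclidean local systems

Assume the situation of Example 2.3. Fourier series show that $t$ is an eigenvalue of $B_y$ precisely if $-e^{2\pi it}$ is an eigenvalue of the monodromy of $\mathfrak l$ around $Z$. Its multiplicity is that of $-e^{2\pi it}$ times the rank of the untwisted Dirac bundle. The eigenspaces therefore form a vector bundle $\check S_t$ over each component of $Z$. Set
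$$\check S:=\bigoplus_{|t|<1/2}\check S_t.$$
Then $\mathcal T=\Gamma(Z,\check S)$, $J\check S_t=\check S_{-t}$, and $D_Z$ restricts to a Dirac operator on each $\check S_t$. The component $\operatorname{res}_t\phi$ in $\check S_t$ is the coefficient of $r^{-1/2-t}$ in the original spinor. On $\Gamma(Z,\check S)$ define
$$A:=-JD_Z\quad\text{and}\quad\Theta:=\Big(\frac{\Gamma(\frac12-B)}{\Gamma(\frac12+B)}\Big)^{1/2}\Big(\frac{\langle D_Z\rangle}2\Big)^B.$$

**Theorem 6.1.** *For every ramified Euclidean local system:*

1. *The map $\Theta\circ\operatorname{res}$ is an isomorphism of symplectic Hilbert spaces from $(\check{\mathbf H},G)$ to*
$$\big(\mathbf 1_{(-\infty,0)}(A)H^{1/2}\Gamma(Z,\check S)\oplus\mathbf 1_{[0,\infty)}(A)H^{-1/2}\Gamma(Z,\check S),\ \Omega\big).$$
2. *If $\phi,D\phi\in H_b^k$, then $\phi\in H_a^{k+1}$ if and only if $\operatorname{res}_t\phi\in H^{k+1/2+t}\Gamma(Z,\check S_t)$ for every $t\in[0,\frac12)$.*

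*Proof.* The operators $B$ and $D_Z$ commute, and only finitely many $t$ occur in $\check S$. Let $v\in\mathcal T_+$ be a joint eigensection with eigenvalues $(t,\mu)$. Then
$$\|v\|_{(k)}^2=\langle\mu\rangle^{2k}\int_0^1\langle r\mu\rangle^{-2k-2}r^{-2t}\,dr\,\|v\|^2\asymp\langle\mu\rangle^{2k+2t-1}\|v\|^2.$$
Choose $h$ to vanish at the negative eigenvalues of $B$. Then (2) follows from Theorem 5.1.

The operator $\Theta$ is a symmetric automorphism of $\mathcal T$ with $J\Theta=\Theta^{-1}J$, so it preserves $\Omega$. By Theorem 4.7, it remains to compare the norms on $\mathcal T$. The display above gives $\|v\|_{(0)}\asymp\|\Theta v\|_{H^{-1/2}}$ on $\mathcal T_+$. On a joint eigenspace, $N$ is multiplication by
$$c(t)\,\mu\int_0^1\tau^{-2t}e^{-\tau^2\mu^2/2}\,d\tau=\frac{\Gamma(\frac12-t)}{\Gamma(\frac12+t)}\Big(\frac{\langle\mu\rangle}2\Big)^{2t}\big(\operatorname{sgn}\mu+O(\langle\mu\rangle^{-1})\big).$$

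Let $s\in\mathcal T$. Set $z:=\Theta s$, $\sigma:=\operatorname{sgn}A=-J\operatorname{sgn}D_Z$, and $z':=(1-\sigma)z$. Then
$$Q(s,v)=-\langle h(B)Jz',\Theta v\rangle+O\big(\|h(B)s\|_{(0)}\|v\|_{(0)}\big).$$
Therefore
$$\|s\|_{\check H}\asymp\|h(B)z\|_{H^{-1/2}}+\|h(-B)z'\|_{H^{1/2}},$$
where the Sobolev norms are defined by $\langle D_Z\rangle$. On $\ker A$ this is equivalent to $\|z\|$, since $h(B)+h(-B)=1$.

On $(\ker A)^\perp$, the operator $\sigma$ is an isometric involution which anti-commutes with $B$, and $\sigma z'=-z'$. In every Sobolev norm, it follows that
$$\|h(-B)z'\|=\|h(B)z'\|\quad\text{and}\quad\|h(-B)z\|=\|h(B)\sigma z\|\le\|h(B)z\|+\|z'\|.$$
Consequently
$$\|s\|_{\check H}\asymp\|z\|_{H^{-1/2}}+\|\mathbf 1_{(-\infty,0)}(A)z\|_{H^{1/2}}.$$
This proves (1). ∎

**Remark 6.2.** For a ramified line bundle the monodromy is $-1$. Then $\check S=\check S_0$ and $\Theta=1$, and Theorem 6.1 gives the residue isomorphism of [BW25, §3.6] and the first regularity theorem of [BW25, §4.2]. The factor $2\pi$ in their symplectic form is the length of the fibre of $F\to Z$.
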